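# A Short Proof of Adequacy and Expressive Completeness for Nominal Hennessy-Milner Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parrow, Borgström, Eriksson, Gutkovas and Weber showed that their Hennessy-Milner logic for nominal transition systems is adequate and expressively complete for bisimilarity. We derive both results, under the same hypotheses, from a single short lemma. One distinguishing formula is chosen for each pair of inequivalent states, and the whole collection is closed under name permutations. The conjunction of the members that hold in a state is then a characteristic formula, and it is equivariant by construction. The argument also applies to weak bisimilarity and to bisimilarity with effects.

## 1. Introduction

A modal logic is a good match for bisimilarity if it meets two requirements. It should be *adequate*: states satisfy the same formulas precisely when they are bisimilar. It should also be *expressively complete*: properties that respect bisimilarity can be defined by formulas. In this paper we give a short proof of both for a logic in which actions may bind names.

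**Nominal transition systems.** Parrow et al. [PBE+21] consider transition systems whose states, actions and state predicates come from arbitrary nominal sets. Branching is unrestricted, and a transition may introduce new names. Their logic has infinite conjunctions, provided that the set of conjuncts is finitely supported and smaller than a fixed cardinal $\kappa$. Their main theorem says that this logic is adequate, and that it defines every finitely supported, bisimulation-closed set of states.

**Choice and finite support.** Without names there is a familiar proof. To describe a state $P$, choose for each inequivalent $Q$ a formula that is true in $P$ and false in $Q$, and take the conjunction. With names this fails, since a set of arbitrarily chosen formulas need not have finite support. Nor can we take all formulas true in $P$, since there are too many.

The proof in [PBE+21] repairs the choices one at a time. Each chosen formula is first replaced by an infinite conjunction whose support lies in that of $P$. A second infinite conjunction makes the result depend equivariantly on $P$ and $Q$. A third collects these into a characteristic formula. Adequacy is proved separately, by contradiction, using a fourth.

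**Contributions.** We observe that no individual choice needs repair. Put the formulas chosen for *all* pairs of states into one set, and let $\Phi$ be its closure under permutations. There are only countably many permutations, so $\Phi$ is still smaller than $\kappa$. Now define

$$\mathrm{Char}(P)=\bigwedge\{A\in\Phi \mid P\models A\}.$$

The right-hand side involves only $P$ and the equivariant objects $\Phi$ and $\models$. Hence it is well-formed and equivariant in $P$, whatever the supports of its conjuncts are. Adequacy follows by testing $\langle\alpha\rangle\mathrm{Char}(P')$, and expressive completeness by taking a disjunction.

This replaces four lemmas of [PBE+21] by one. We use no result of that paper, only its definitions and elementary facts about nominal sets.

**Exposition.** Section 2 fixes notation for nominal sets. Section 3 contains the definitions and the complete proof of the main theorem; the new step is Lemma 3.6. Sections 4 and 5, which the main theorem does not need, apply the same step to bisimilarity with effects and to weak bisimilarity. Section 6 compares with earlier proofs, and Section 7 concludes.

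## 2. Background on nominal sets

The material in this section is standard; see Pitts [Pit13]. We work in ordinary set theory with the axiom of choice.

The set of *names* is countable and is divided into sorts, each of them infinite. A *permutation* $\pi$ is a sort-preserving bijection on names that moves only finitely many of them. Thus there are countably many permutations. Every sort-preserving injection from a finite set of names into the names extends to a permutation.

Permutations act componentwise on tuples, elementwise on sets, and by conjugation on functions. A set $N$ of names *supports* $X$ if $\pi\cdot X=X$ whenever $\pi$ fixes each name in $N$. A finitely supported $X$ has a least finite support $\operatorname{supp}(X)$. Two permutations that agree on $\operatorname{supp}(X)$ act alike on $X$, and $\operatorname{supp}(\pi\cdot X)=\pi\cdot\operatorname{supp}(X)$.

We write $N\mathrel{\#}X$, and call $N$ *fresh* for $X$, when $N\cap\operatorname{supp}(X)=\emptyset$. An object fixed by all permutations is *equivariant*. A *nominal set* is a set with a permutation action in which every element is finitely supported.

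Suppose that $\alpha$ comes with a finite set $\operatorname{bn}(\alpha)\subseteq\operatorname{supp}(\alpha)$ of binding names, where $\operatorname{bn}$ is equivariant. An *alpha-variant* of $(\alpha,X)$ is a pair $\pi\cdot(\alpha,X)$ such that $\pi$ fixes each name in $\operatorname{supp}(\alpha,X)\setminus\operatorname{bn}(\alpha)$. This defines an equivariant equivalence relation. Swapping the names in $\operatorname{bn}(\alpha)$ with distinct fresh names of the same sorts gives an alpha-variant. In this way the binding names can be made fresh for any finitely many finitely supported objects.

## 3. Nominal transition systems and Hennessy-Milner logic

### 3.1. Basic definitions

The notions in this subsection are those of [PBE+21, Section 3.1].

**Definition 3.1.** A *nominal transition system* consists of:

- nominal sets $\mathrm{STATES}$, $\mathrm{PRED}$ and $\mathrm{ACT}$, of states $P,Q$, state predicates $\varphi$ and actions $\alpha,\beta$;
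- an equivariant relation $P\vdash\varphi$;
- an equivariant function $\operatorname{bn}$ on actions, with $\operatorname{bn}(\alpha)\subseteq\operatorname{supp}(\alpha)$;
- an equivariant relation $P\xrightarrow{\alpha}P'$, preserved when $(\alpha,P')$ is replaced by an alpha-variant.

**Definition 3.2.** A symmetric relation $R$ on states is a *bisimulation* if the following hold whenever $R(P,Q)$.

1. *Static implication*: if $P\vdash\varphi$ then $Q\vdash\varphi$.
2. *Simulation*: if $P\xrightarrow{\alpha}P'$ and $\operatorname{bn}(\alpha)\mathrel{\#}Q$, then $Q\xrightarrow{\alpha}Q'$ for some $Q'$ with $R(P',Q')$.

States related by some bisimulation are *bisimilar*, written $P\mathrel{\dot\sim}Q$.

Fix a nominal transition system and a cardinal $\kappa$ with $\kappa>\aleph_0$ and $\kappa>|\mathrm{STATES}|$. Nothing is assumed about the number of actions or predicates.

**Definition 3.3.** *Formulas* are generated by

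$$A\ ::=\ \bigwedge\Gamma\ \mid\ \neg A\ \mid\ \varphi\ \mid\ \langle\alpha\rangle A,$$

where $\Gamma$ is a finitely supported set of formulas with $|\Gamma|<\kappa$. Permutations distribute over the constructors. We identify $\langle\alpha\rangle A$ with $\langle\beta\rangle B$ when $(\beta,B)$ is an alpha-variant of $(\alpha,A)$.

We write $\bigvee\Gamma$ for $\neg\bigwedge\{\neg A\mid A\in\Gamma\}$, under the same conditions on $\Gamma$. All inductions on formulas are on their ordinal height. Permutations preserve height, so an induction hypothesis about $A$ is also available for $\pi\cdot A$.

**Definition 3.4.** Conjunction and negation have their usual meaning, and $P\models\varphi$ means $P\vdash\varphi$. Further, $P\models\langle\alpha\rangle A$ if there are an alpha-variant $(\beta,B)$ of $(\alpha,A)$ and a state $P'$ such that

$$\operatorname{bn}(\beta)\mathrel{\#}P,\qquad P\xrightarrow{\beta}P',\qquad P'\models B.$$

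States are *logically equivalent*, written $P\doteq Q$, if they satisfy the same formulas.

The next lemma collects the routine facts about renaming. In particular, any representative whose binding names are fresh for $P$ can be used in Definition 3.4, as is presupposed in [PBE+21].

**Lemma 3.5.**

1. *The relation $\models$ is equivariant.*
2. *If $P\xrightarrow{\alpha}P'$ and $P'\models A$, then $P\models\langle\alpha\rangle A$.*
3. *If $P\models\langle\alpha\rangle A$ and $\operatorname{bn}(\alpha)\mathrel{\#}P$, then $P\xrightarrow{\alpha}P'$ for some $P'$ with $P'\models A$.*

*Proof.* (1) This is an induction on formulas, since each clause of Definition 3.4 uses only equivariant relations.

(2) Let $\pi$ swap $\operatorname{bn}(\alpha)$ with names fresh for $\alpha,A,P,P'$. Then $\pi\cdot(\alpha,A)$ and $\pi\cdot(\alpha,P')$ are alpha-variants of $(\alpha,A)$ and $(\alpha,P')$. Moreover $\operatorname{bn}(\pi\cdot\alpha)\mathrel{\#}P$, and $\pi\cdot P'\models\pi\cdot A$ by (1).

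(3) Let $(\beta,B)=\pi\cdot(\alpha,A)$ and $P'$ be the witnesses in Definition 3.4. Put $M=\operatorname{supp}(\alpha,A,P)\setminus\operatorname{bn}(\alpha)$. The set $\operatorname{bn}(\beta)=\pi\cdot\operatorname{bn}(\alpha)$ is disjoint from $M$, because it is fresh for $P$ and $\pi$ fixes each name in $\operatorname{supp}(\alpha,A)\setminus\operatorname{bn}(\alpha)$. So some permutation $\rho$ agrees with $\pi$ on $\operatorname{bn}(\alpha)$ and fixes each name in $M$. Then $\rho\cdot(\alpha,A)=(\beta,B)$ and $\rho\cdot P=P$. Applying $\rho^{-1}$ gives $P\xrightarrow{\alpha}\rho^{-1}\cdot P'$ and $\rho^{-1}\cdot P'\models A$. ∎

### 3.2. Characteristic formulas

**Lemma 3.6.** *There is an equivariant function $\mathrm{Char}$ from states to formulas such that*

$$Q\models\mathrm{Char}(P)\quad\text{iff}\quad P\doteq Q.$$

*Proof.* For each ordered pair $(P,Q)$ of logically inequivalent states, choose a formula $A_{P,Q}$ that holds in $P$ and fails in $Q$. One exists because the logic has negation. Let $\Phi$ be the set of all formulas $\pi\cdot A_{P,Q}$, where $\pi$ ranges over all permutations and $(P,Q)$ over all these pairs. Then $\Phi$ is equivariant, and $|\Phi|\le\aleph_0\cdot|\mathrm{STATES}|^2<\kappa$. Put

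$$\Phi_P=\{A\in\Phi\mid P\models A\},\qquad \mathrm{Char}(P)=\bigwedge\Phi_P.$$

Since $\Phi$ and $\models$ are equivariant, $\pi\cdot\Phi_P=\Phi_{\pi\cdot P}$. Hence $\operatorname{supp}(P)$ supports $\Phi_P$, the conjunction is a formula, and $\mathrm{Char}$ is equivariant.

The formula $\mathrm{Char}(P)$ holds in $P$, and therefore in every $Q\doteq P$. In any other state $Q$ its conjunct $A_{P,Q}$ fails. ∎

**Example 3.7.** Let the names $a_0,a_1,\ldots$ have one sort, and let there be a predicate $\varphi_a$ for each name $a$. Consider states $P$ and $Q_a$ without transitions, where $P$ satisfies every predicate and $Q_a$ every predicate but $\varphi_a$. We might happen to choose $A_{P,Q_{a_i}}=\varphi_{a_i}\wedge\varphi_{a_{i+1}}$. These choices form a set without finite support, so they cannot be conjoined. Their closure under permutations is the equivariant set $\{\varphi_a\wedge\varphi_b\mid a\ne b\}$, which can.

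### 3.3. Logical adequacy

The first direction is the usual induction.

**Theorem 3.8.** *If $P\mathrel{\dot\sim}Q$ then $P\doteq Q$.*

*Proof.* Let $R$ be a bisimulation. We show by induction on formulas that states related by $R$ agree on them. Since $R$ is symmetric, it suffices in each case to transfer truth from $P$ to $Q$, where $R(P,Q)$.

Predicates are covered by static implication, and negations and conjunctions by the induction hypothesis. Suppose $P\models\langle\alpha\rangle A$, with the representative chosen so that $\operatorname{bn}(\alpha)\mathrel{\#}P,Q$. Lemma 3.5(3) gives $P\xrightarrow{\alpha}P'$ with $P'\models A$. Simulation gives $Q\xrightarrow{\alpha}Q'$ with $R(P',Q')$. By induction $Q'\models A$, so $Q\models\langle\alpha\rangle A$. ∎

**Theorem 3.9.** *If $P\doteq Q$ then $P\mathrel{\dot\sim}Q$.*

*Proof.* We check that $\doteq$ is a bisimulation. It is symmetric, and it satisfies static implication because predicates are formulas.

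Suppose $P\doteq Q$ and $P\xrightarrow{\alpha}P'$ with $\operatorname{bn}(\alpha)\mathrel{\#}Q$. By Lemma 3.5(2), $P$ satisfies $\langle\alpha\rangle\mathrm{Char}(P')$, and hence so does $Q$. Lemma 3.5(3) gives $Q\xrightarrow{\alpha}Q'$ with $Q'\models\mathrm{Char}(P')$, that is, $P'\doteq Q'$. ∎

### 3.4. Expressive completeness

A formula *defines* the set of states in which it holds.

**Theorem 3.10 (Expressive completeness).** *A set $S$ of states is defined by a formula if and only if it is finitely supported and closed under $\dot\sim$.*

*Proof.* The set defined by $A$ is supported by $\operatorname{supp}(A)$, by Lemma 3.5(1). It is closed under $\dot\sim$ by Theorem 3.8.

Conversely, let $S$ be finitely supported and closed under $\dot\sim$. The set $\{\mathrm{Char}(P)\mid P\in S\}$ has fewer than $\kappa$ members. It is supported by $\operatorname{supp}(S)$, since $\mathrm{Char}$ is equivariant. Its disjunction holds in $Q$ exactly when $P\doteq Q$ for some $P\in S$. By Theorem 3.9 and the closure of $S$, this is exactly when $Q\in S$. ∎

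This completes the proof of the main theorem. We note two by-products.

First, $P\mathrel{\dot\sim}Q$ holds if and only if $\mathrm{Char}(P)$ and $\mathrm{Char}(Q)$ are the *same formula*.

Second, it suffices that $\kappa$ exceed $\aleph_0$ and the number of bisimilarity classes. Theorem 3.8 does not depend on the size of $\kappa$, so that number also bounds the number of classes of $\doteq$. We can then choose one formula for each ordered pair of these classes in Lemma 3.6. The disjunction in Theorem 3.10 has at most one member for each class.

## 4. Logics for variants of bisimilarity

### 4.1. Sublogics

The construction of $\mathrm{Char}$ uses only negation, conjunction and the equivariance of $\models$. It therefore remains available if we add constructors with an equivariant semantics, or pass to a sublogic of the following kind.

**Lemma 4.1.** *Let $\mathcal L$ be a set of formulas supported by a finite set $N$. Suppose that it is closed under negation, and under conjunction of finitely supported subsets of cardinality less than $\kappa$. Write $P=_{\mathcal L}Q$ if $P$ and $Q$ agree on $\mathcal L$.*

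1. *The $=_{\mathcal L}$-class of each state $P$ is defined by a formula $\mathrm{Char}_{\mathcal L}(P)\in\mathcal L$.*
2. *Each finitely supported set $S$ of states that is closed under $=_{\mathcal L}$ is defined by a formula in $\mathcal L$.*

*Proof.* In the proof of Lemma 3.6, choose the formulas $A_{P,Q}$ in $\mathcal L$, and use only permutations that fix each name in $N$. Then $\Phi\subseteq\mathcal L$, and $\pi\cdot\Phi_P=\Phi_{\pi\cdot P}$ for these permutations. Thus $\Phi_P$ is supported by $N\cup\operatorname{supp}(P)$, and its conjunction defines the class of $P$ as before. The set $\{\mathrm{Char}_{\mathcal L}(P)\mid P\in S\}$ is supported by $N\cup\operatorname{supp}(S)$, and its disjunction defines $S$. ∎

### 4.2. Effects

In [PBE+21, Section 6], late, open and other bisimilarities are treated through *effects*. Let $f$ range over a nominal set of functions from states to states, and $F$ over its finitely supported subsets. Fix an equivariant function $L$ that assigns such a subset to each triple $(\alpha,F,f)$.

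**Definition 4.2.** An *$L$-bisimulation* is a family of symmetric relations $R_F$ such that the following hold whenever $R_F(P,Q)$ and $f\in F$.

1. If $f(P)\vdash\varphi$ then $f(Q)\vdash\varphi$.
2. If $f(P)\xrightarrow{\alpha}P'$ and $\operatorname{bn}(\alpha)\mathrel{\#}f(Q),F,f$, then $f(Q)\xrightarrow{\alpha}Q'$ for some $Q'$ with $R_{L(\alpha,F,f)}(P',Q')$.

States related by $R_F$ in some $L$-bisimulation are *$F/L$-bisimilar*.

Add a constructor $f@A$, where $P\models f@A$ means $f(P)\models A$. This clause is equivariant, so Lemma 3.5 still holds. The sublogics $\mathcal A^{F/L}$ are generated simultaneously by negation, well-formed conjunction, and the formulas

$$f@\varphi\qquad\text{and}\qquad f@\langle\alpha\rangle A,$$

where $f\in F$, $\operatorname{bn}(\alpha)\mathrel{\#}F,f$ and $A\in\mathcal A^{L(\alpha,F,f)/L}$. Since $L$ is equivariant, $\pi\cdot\mathcal A^{F/L}=\mathcal A^{(\pi\cdot F)/L}$. So Lemma 4.1 applies with $N=\operatorname{supp}(F)$.

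**Theorem 4.3.** *Two states are $F/L$-bisimilar if and only if they agree on $\mathcal A^{F/L}$. Every finitely supported set closed under $F/L$-bisimilarity is defined by a formula in $\mathcal A^{F/L}$.*

*Proof.* Given an $L$-bisimulation, use the induction of Theorem 3.8 for all $F$ at once. In the case $f@\langle\alpha\rangle A$, swap $\operatorname{bn}(\alpha)$ with names fresh for $\alpha,A,F,f,f(P),f(Q)$. This swap $\pi$ fixes $F$ and $f$, so $\pi\cdot A\in\mathcal A^{L(\pi\cdot\alpha,F,f)/L}$. Lemma 3.5, clause (2) and the induction hypothesis now apply as before.

Conversely, the relations of agreement on $\mathcal A^{F/L}$ form an $L$-bisimulation. For clause (1), test $f@\varphi$. For clause (2), let $\mathcal L=\mathcal A^{L(\alpha,F,f)/L}$. The formula $f@\langle\alpha\rangle\mathrm{Char}_{\mathcal L}(P')$ belongs to $\mathcal A^{F/L}$ and holds in $P$, hence in $Q$. Lemma 3.5(3) supplies $Q'$.

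The last claim is Lemma 4.1(2). ∎

The adequacy part of this theorem is in [PBE+21]. The definability part is not stated there.

## 5. Unobservable actions

We recall the definitions of [PBE+21, Section 7]. Let $\tau$ be an action with empty support, and let $\Rightarrow$ be the reflexive and transitive closure of $\xrightarrow{\tau}$. The relation $\overset{\hat\alpha}{\Rightarrow}$ is $\Rightarrow$ if $\alpha=\tau$, and the composite $\Rightarrow\,\xrightarrow{\alpha}\,\Rightarrow$ otherwise.

**Definition 5.1.** A symmetric relation $R$ is a *weak bisimulation* if the following hold whenever $R(P,Q)$.

1. If $P\vdash\varphi$, then $Q\Rightarrow Q'$ for some $Q'$ with $Q'\vdash\varphi$ and $R(P,Q')$.
2. If $P\xrightarrow{\alpha}P'$ and $\operatorname{bn}(\alpha)\mathrel{\#}Q$, then $Q\overset{\hat\alpha}{\Rightarrow}Q'$ for some $Q'$ with $R(P',Q')$.

Put $\langle\!\langle\tau\rangle\!\rangle A=\bigvee_{i\in\omega}\langle\tau\rangle^iA$, and $\langle\!\langle\alpha\rangle\!\rangle A=\langle\!\langle\tau\rangle\!\rangle\langle\alpha\rangle\langle\!\langle\tau\rangle\!\rangle A$ for $\alpha\neq\tau$. The set $\mathcal W$ of *weak formulas* is generated by

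$$A\ ::=\ \bigwedge\Gamma\ \mid\ \neg A\ \mid\ \langle\!\langle\alpha\rangle\!\rangle A\ \mid\ \langle\!\langle\tau\rangle\!\rangle(A\wedge\varphi).$$

It is equivariant, so Lemma 4.1 applies with $N=\emptyset$.

**Lemma 5.2.** *Lemma 3.5(2) and (3) hold with $\overset{\hat\alpha}{\Rightarrow}$ and $\langle\!\langle\alpha\rangle\!\rangle$ in place of $\xrightarrow{\alpha}$ and $\langle\alpha\rangle$.*

*Proof.* Part (2), and part (3) for $\tau$, follow by repeated use of Lemma 3.5. For part (3) with $\alpha\ne\tau$, suppose that $\operatorname{bn}(\alpha)\mathrel{\#}P$ and that $P\Rightarrow P_1$, where $P_1$ satisfies $C=\langle\alpha\rangle\langle\!\langle\tau\rangle\!\rangle A$. Let $\pi$ swap $\operatorname{bn}(\alpha)$ with names fresh for $\alpha,A,P,P_1$. It fixes $P$ and $C$, so $P\Rightarrow\pi\cdot P_1$ and $\pi\cdot P_1\models C$. Now $\operatorname{bn}(\alpha)\mathrel{\#}\pi\cdot P_1$, and Lemma 3.5(3) applies. ∎

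**Theorem 5.3.** *Two states are related by a weak bisimulation if and only if they agree on $\mathcal W$. Every finitely supported set closed under weak bisimilarity is defined by a weak formula.*

*Proof.* Let $R$ be a weak bisimulation. Iterating clause (2) shows:

$$\text{if }R(P,Q)\text{ and }P\Rightarrow P_1,\text{ then }Q\Rightarrow Q_1\text{ for some }Q_1\text{ with }R(P_1,Q_1).\tag{$*$}$$

We show by induction that $R(P,Q)$ implies agreement on each weak formula. Negation and conjunction are immediate, and $\langle\!\langle\tau\rangle\!\rangle A$ follows from $(*)$. Two cases remain.

- Suppose $P\Rightarrow P_1$ and $P_1\models A\wedge\varphi$. Take $Q_1$ from $(*)$. Clause (1) gives $Q_1\Rightarrow Q_2$ with $Q_2\vdash\varphi$ and $R(P_1,Q_2)$. By induction $Q_2\models A$, so $Q\models\langle\!\langle\tau\rangle\!\rangle(A\wedge\varphi)$.
- Suppose $P\Rightarrow P_1$ and $P_1\models\langle\alpha\rangle\langle\!\langle\tau\rangle\!\rangle A$, with $\alpha\neq\tau$. Take $Q_1$ from $(*)$, and choose the representative with $\operatorname{bn}(\alpha)\mathrel{\#}P_1,Q_1$. Then $P_1\xrightarrow{\alpha}P_2\Rightarrow P_3$ with $P_3\models A$. Clause (2) and $(*)$ give $Q_1\overset{\hat\alpha}{\Rightarrow}Q_3$ with $R(P_3,Q_3)$. By induction $Q_3\models A$, so $Q\models\langle\!\langle\alpha\rangle\!\rangle A$.

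Conversely, $=_{\mathcal W}$ is a weak bisimulation. Under the hypotheses of clauses (1) and (2), respectively, $P$ satisfies

$$\langle\!\langle\tau\rangle\!\rangle(\mathrm{Char}_{\mathcal W}(P)\wedge\varphi)\qquad\text{and}\qquad\langle\!\langle\alpha\rangle\!\rangle\mathrm{Char}_{\mathcal W}(P').$$

So does any $Q=_{\mathcal W}P$, and Lemma 5.2 supplies the required $Q'$.

The last claim is Lemma 4.1(2). ∎

## 6. Related work

**Nominal transition systems.** The logic and its adequacy are due to Parrow et al. (2015) [PBE+15], and the weak logic to Parrow et al. (2017) [PWBE17]. The closest work is the journal paper [PBE+21]. Its proof, which is also the one formalised in [WEP+16], is the only earlier proof of the full theorem that we know.

Several of our ingredients come from there. These are the induction in Theorem 3.8, the disjunction in Theorem 3.10, and the idea of obtaining finite support by closing under permutations. Parrow et al. relate that idea to the hull construction of Pitts (2013) [Pit13, Chapter 5].

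The difference lies in what is closed under permutations. Starting from chosen formulas $A_{P,Q}$, they form in turn

$$B_{P,Q}=\bigwedge_{\rho\text{ fixes }\operatorname{supp}(P)\text{ pointwise}}\rho\cdot A_{P,Q},\qquad D(P,Q)=\bigwedge_\pi\pi^{-1}\cdot B_{\pi\cdot P,\pi\cdot Q},\qquad \bigwedge_{Q\not\doteq P}D(P,Q).$$

Each stage needs a bound on its support and a proof that it separates the right states, and the last two need proofs of equivariance. We close the set of all choices once, and only afterwards select the formulas true in $P$. The table compares the two proofs, leaving out the ingredients they share.

| | [PBE+21] | This paper |
|---|---|---|
| Lemmas on distinguishing and characteristic formulas | 4 | 1 |
| Infinite conjunctions to be proved well-formed | 4 | 1 |
| Layers of conjunction added to the chosen formulas | 3 | 1 |
| Closures under permutations | two for each pair of states | one in all |
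| Bounds on the supports of individual conjuncts | needed | not needed |

The conclusions of those four lemmas all follow from Lemma 3.6 and adequacy. Indeed, $\mathrm{Char}(P)$ is equivariant in $P$, is supported by $\operatorname{supp}(P)$, and separates $P$ from all inequivalent states at once.

**Hennessy-Milner logic.** Hennessy and Milner (1985) [HM85] proved adequacy for image-finite systems, and Milner (1989) [Mil89] used infinite conjunctions for the general case. Conjoining chosen distinguishing formulas is the classical method in this area. If permutations act trivially, our proof reduces to that method.

Characteristic formulas can also be built by recursion on ordinals; see Barwise and Moss (1996) [BM96] or Amadio (2025) [Ama25]. That construction forms conjunctions over actions and predicates. It does not apply directly here, since there may be $\kappa$ or more of these.

**Infinitary model theory.** Replacing a large language by a small fragment, and conjoining the formulas of the fragment that hold of an element, is a standard technique; see Keisler (1971) [Kei71]. For example, Motohashi (1972) [Mot72] shows that over a countable structure an uncountable infinitary language can be reduced to a countable sublanguage. The set $\Phi$ plays the role of such a fragment. Our contribution is the observation that making this one set equivariant settles every support condition in the construction of characteristic formulas.

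## 7. Conclusion

Adequacy and expressive completeness for nominal transition systems follow from the classical argument with one extra step: the set of chosen distinguishing formulas is closed under permutations. The same step handles effects and unobservable actions.

Like the original proof, ours uses the axiom of choice and produces formulas that depend on the transition system. Unlike the original, it has not been checked in a proof assistant. A natural next step is to formalise Lemma 4.1, which could replace the separate constructions for the three logics in [WEP+16].
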